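# At most 936 equiangular lines in dimension 47, and switching classes without regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbb R^{47}$ contains at most $936$ equiangular lines. The previous upper bound was $1127$. It follows that the largest spherical two-distance set in $\mathbb R^{46}$ has exactly $1081$ points, which settles the first open dimension of that problem. We also answer a question of Greaves by constructing a Seidel matrix with three integer eigenvalues whose switching class contains no regular graph. For Seidel matrices with three integer eigenvalues, the existence of such a graph is not determined by the spectrum, and deciding it is NP-complete. No proof uses a computer.

## 1. Known results and new results

Greaves [G] studied two problems. The first is to bound the maximum number $N(d)$ of equiangular lines in $\mathbb R^d$. The second is to decide when a Seidel matrix with three distinct eigenvalues has a regular graph in its switching class. We make progress on both.

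### Equiangular lines

For $d<a^2$, the *relative bound* says that $\mathbb R^d$ contains at most $d(a^2-1)/(a^2-d)$ lines with common angle $\arccos(1/a)$. Greaves beat this bound by one in dimension 18, proving $N(18)\le 60$. Greaves and Syatriadi [GS] lowered this to $59$.

A recent preprint of Djaljapayan, Liao and Yu [DLY] proves $N(18)=57$, $N(19)=72$ and $N(20)=90$; see also [GPZ] for $N(19)$. So the bound in dimension 18 cannot be improved further, and $N(d)$ is now known for $d\le41$ and for $d=43$.

The first open dimensions are $42,44,45,46,47$. The relevant angle there is $\arccos(1/7)$, and the relative bounds are $288,422,540,736,1128$. Makhnev [Ma] and Bannai, Munemasa and Venkov [BMV] excluded equality in dimension 47. To my knowledge, their bound $N(47)\le1127$ is the best previously known.

**Theorem A.** $N(47)\le 936$.

I do not claim that this is sharp: the known lower bound is $344$. The proof gives nothing new in dimensions $42,44,45,46$.

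Let $g(d)$ be the maximum size of a two-distance set on the unit sphere of $\mathbb R^d$. Glazyrin and Yu [GY] proved that $g(d)=d(d+1)/2$ for all $d\ge7$, except possibly when $d=(2k+1)^2-3$. The values for $d\le 6$ and $d=22$ are known, so $d=46$ was the first open case.

**Corollary B.** $g(46)=1081$.

### Regular graphs in switching classes

A *Seidel matrix* is a symmetric matrix with zero diagonal and off-diagonal entries $\pm1$. Its switching class contains a regular graph if and only if it has an eigenvector with all entries $\pm1$.

Let $S$ be a Seidel matrix of order $n$ with exactly three distinct eigenvalues $\lambda,\mu,\nu$. Greaves gave spectral conditions for such an eigenvector to exist. In particular, if $n$ is even and $|n-1+\lambda\mu|$ is an integer less than $8$, then the $\nu$-eigenspace contains one [G, Theorem 5.14].

The known examples with no regular graph have irrational eigenvalues [G, SÖ]. Greaves asked whether a regular graph always exists when the three eigenvalues are rational ([G, Question A], repeated as [BCKW, Problem 3.34]). The answer is no, and no criterion in terms of the spectrum alone is possible.

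**Theorem C.**

1. There is a Seidel matrix of order $100$ with spectrum $\{[-13]^{25},[-1]^{50},[15]^{25}\}$ whose switching class contains no regular graph.
2. Let $m\ge64$ be a power of $2$, and put $M=3m(3m+1)$ and $n=3mM$. Among the Seidel matrices with spectrum
$$\{[-3M-1]^{m(m-1)/2},\ [-1]^{n-m^2},\ [3M-1]^{m(m+1)/2}\},\tag{1}$$
some have a regular graph in their switching class and some do not.
3. Deciding whether the switching class of a Seidel matrix contains a regular graph is NP-complete, even for matrices whose spectrum has the form (1).

Section 5 also extends Greaves's theorem to the boundary value $|n-1+\lambda\mu|=8$.

### Origin of the methods

The auxiliary vector $r$ below is the switching root of [CKMY]. Embedding a line system together with a root lattice in an even unimodular lattice is the starting point of [DLY], in rank 24. The use of harmonic theta series goes back to Venkov, and lattices and theta series were applied to tight designs in [BMV].

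The new step is an inequality in rank 56. It needs no design property and no information about the determinant of the lattice spanned by the lines.

The construction in Section 4 adapts the Goethals–Seidel construction from designs and Hadamard matrices [GoS].

## 2. Proof of Theorem A

The *norm* of a vector $y$ is $|y|^2$, and a *root* is a lattice vector of norm $2$.

Suppose that $\mathbb R^{47}$ contains $n=937$ equiangular lines. Since $n>2\cdot47$, the common angle is $\arccos(1/a)$ for an odd integer $a\ge3$ [LS, Theorem 3.4].

- If $a=3$, there are at most $2(d-1)$ lines in dimension $d\ge15$ [LS, Theorem 4.5].
- If $a=5$, there are at most $276$ lines in dimensions $23\le d\le59$ [Y].
- If $a\ge9$, the relative bound gives $n\le110$.

Hence $a=7$. Choose vectors $x_1,\dots,x_n$ in $V=\mathbb R^{47}$ spanning the lines, scaled so that
$$(x_i,x_i)=\tfrac72,\qquad (x_i,x_j)=\pm\tfrac12\quad(i\ne j).$$

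### 2.1. There are no short dual vectors

**Lemma 1.** Let $y\in V$.

(a) If $y\neq0$ and $(y,x_i)\in\mathbb Z$ for all $i$, then $|y|^2>4$. In particular, the $x_i$ span $V$.

(b) If $(y,x_i)\in\mathbb Z+\frac12$ for all $i$, then $|y|^2>2$.

*Proof.* For signs $\varepsilon_i=\pm1$, put $\sigma=\sum\varepsilon_i$ and $A=\sum\varepsilon_ix_ix_i^{\mathsf T}$. Then
$$\operatorname{tr}A=\frac{7\sigma}2,\qquad \operatorname{tr}A^2=\sum_{i,j}\varepsilon_i\varepsilon_j(x_i,x_j)^2=12n+\frac{\sigma^2}4.\tag{2}$$

(a) Suppose that $|y|^2\le4$. Take $\varepsilon_i=-1$ exactly when $(y,x_i)\ne0$, and let $m$ be the number of these indices. Then $\sigma=n-2m\ge-m$, and
$$\theta:=-\frac{y^{\mathsf T}Ay}{|y|^2}=\frac{\sum_i(y,x_i)^2}{|y|^2}\ge\frac m4 .$$
Write $A$ in an orthonormal basis beginning with $y/|y|$. Its first diagonal entry is $-\theta$, and the other $46$ sum to $7\sigma/2+\theta$. Therefore
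$$12n+\frac{\sigma^2}4\ \ge\ \theta^2+\frac{(7\sigma/2+\theta)^2}{46}.$$
The right side is nondecreasing for $\theta\ge m/4$, because $47\theta+7\sigma/2\ge0$ there. Substituting $\theta=m/4$ gives
$$12n\ge\frac{47m^2+28\sigma m+12\sigma^2}{736}=\frac{39m^2-20mn+12n^2}{736}=\frac{n^2}{78}+\frac{39}{736}\Big(m-\frac{10n}{39}\Big)^2 .$$
Thus $n\le936$, a contradiction.

(b) Take all $\varepsilon_i=1$. By (2),
$$\operatorname{tr}\Big(A-\frac{7n}{94}I\Big)^2=\frac{n(1128-n)}{94}<44^2 .$$
Since $7n/94<70$, every eigenvalue of $A$ is less than $114$. Hence $937/4\le y^{\mathsf T}Ay<114|y|^2$, and so $|y|^2>2$. ∎

### 2.2. Two facts about rank 56

The first lemma is standard. We follow the proof given for rank 24 in [DLY].

**Lemma 2.** Every positive definite even lattice $L$ of rank at most $53$ embeds isometrically in a positive definite even unimodular lattice of rank $56$.

*Proof.* Let $U_0$ be the orthogonal sum of seven copies of the $E_8$ lattice. By the Hasse–Minkowski theorem, a positive definite rational form in at least four variables represents every positive rational number. So we can embed an orthogonal basis of $L\otimes\mathbb Q$ in $U_0\otimes\mathbb Q$ one vector at a time. Assume therefore that $L\subset U_0\otimes\mathbb Q$.

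Put $U_1=(U_0+L)^*=\{v\in U_0:(v,L)\subseteq\mathbb Z\}$ and $U=U_1+L$. Then $U$ is even and has rank $56$. If $y\in U^*\subseteq U_1^*=U_0+L$, write $y=v+\ell$ with $v\in U_0$ and $\ell\in L$. The vector $v=y-\ell$ pairs integrally with $L$, so $v\in U_1$ and $y\in U$. Hence $U$ is unimodular. ∎

**Lemma 3.** Let $U\subset\mathbb R^{56}$ be an even unimodular lattice, let $e$ be a unit vector, and put $u(y)=(y,e)^2$. Let $w(y)=y^{\mathsf T}Qy$, where $Q$ is symmetric and $Qe=0$, and put $t=\operatorname{tr}Q$. Then, with all sums over $y\in U$,
$$\frac1{12}\sum_{|y|^2=6}uw=14400\,t+\sum_{|y|^2=4}(36uw-7w-7tu+t)+\sum_{|y|^2=2}(4185uw-966w-966tu+204t).\tag{3}$$

*Proof.* Both sides are linear in $Q$. So we may assume that $w=(y,f)^2$ for a unit vector $f\perp e$, and then $t=1$. Put
$$h_2=u+w-\frac{|y|^2}{28},\qquad h_4=uw-\frac{|y|^2h_2}{60}-\frac{|y|^4}{3248}.$$
Clearly $h_2$ is harmonic. So is $h_4$, because
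$$\nabla^2(uw)=2h_2+\frac{|y|^2}{14},\qquad \nabla^2(|y|^2h_2)=120h_2,\qquad \nabla^2|y|^4=232|y|^2.$$

Write $[p]_k$ for the sum of $p(y)$ over the vectors $y\in U$ of norm $2k$. Put $a_k=[1]_k$, $b_k=[h_2]_k$ and $c_k=[h_4]_k$. Then $a_0=1$, $b_0=c_0=0$, and
$$[uw]_k=c_k+\frac{k\,b_k}{30}+\frac{k^2a_k}{812}.\tag{4}$$

By Hecke's theorem [E, Chapter 3], the series $\sum a_kq^k$, $\sum b_kq^k$ and $\sum c_kq^k$ are modular forms for $\mathrm{SL}_2(\mathbb Z)$ of weights $28$, $30$ and $32$. Multiply them by $E_{10}/\Delta^3$, $E_8/\Delta^3$ and $E_6/\Delta^3$ respectively. Here $\Delta$ is the discriminant form and the $E_k$ are the Eisenstein series:
$$\begin{aligned}
\Delta^{-3}&=q^{-3}(1+72q+2700q^2+70080q^3+\cdots),\\
E_{10}&=1-264q-135432q^2-5196576q^3-\cdots,\\
E_8&=1+480q+61920q^2+\cdots,\\
E_6&=1-504q-16632q^2-\cdots.
\end{aligned}$$
Each product has weight $2$ and is holomorphic on the upper half-plane. By the residue theorem, its constant term is zero. This gives
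$$\begin{aligned}
a_3&=192a_2+151740a_1+15590400,\\
b_3&=-552b_2-99180b_1,\\
c_3&=432c_2+50220c_1 .
\end{aligned}$$
Combining these relations with (4), we obtain
$$\begin{aligned}
[uw]_3-432[uw]_2-50220[uw]_1&=\frac{3b_3-864b_2-50220b_1}{30}+\frac{9a_3-1728a_2-50220a_1}{812}\\
&=-84b_2-11592b_1+1620a_1+172800 .
\end{aligned}$$
Now substitute $b_2=[u+w]_2-a_2/7$ and $b_1=[u+w]_1-a_1/14$, and divide by $12$. ∎

### 2.3. The contradiction

Let $r$ be a vector of norm $2$ orthogonal to $V$. The vectors $x_i+r/2$ have norm $4$, have inner product $1$ with $r$, and have mutual inner products $0$ or $1$. Together with $r$ they generate an even lattice $L$ of rank $48$.

By Lemma 2, the orthogonal sum $L\oplus D_5$ lies in an even unimodular lattice $U$ of rank $56$. Decompose orthogonally
$$\mathbb R^{56}=V\oplus\mathbb Rr\oplus T\oplus T',$$
where $T$ is spanned by $D_5$ and $\dim T'=3$. Subscripts denote orthogonal projections. Put $K=U\cap(T\oplus T')$.

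We apply Lemma 3 with
$$u(y)=\tfrac12(y,r)^2,\qquad w(y)=6|y_T|^2+5|y_{T'}|^2,\qquad t=45 .$$
The left side of (3) is nonnegative. We show that the right side is negative.

Let $y\in U$ have norm $2$ or $4$. Since $(y,x_i+r/2)$ is an integer,
$$(y_V,x_i)\in\mathbb Z+\tfrac12(y,r)\quad\text{for all }i .$$

**Vectors with $(y,r)$ odd.** Lemma 1(b) gives $|y_V|^2>2$. Hence $|y|^2=4$, $(y,r)=\pm1$, and $|y_T|^2+|y_{T'}|^2<3/2$. So $u=1/2$ and $w<9$, and the contribution of $y$ to (3) is
$$11w-\tfrac52t=11w-\tfrac{225}2<0 .$$
The $4n$ vectors $\pm x_i\pm r/2$ are of this kind and have $w=0$. The total contribution of this case is therefore at most $-450n$.

**Vectors with $(y,r)$ even.** Lemma 1(a) gives $y_V=0$, so $y\in\mathbb Zr\oplus K$. These vectors fall into three groups.

- The two vectors $\pm r$ contribute $2(-1932+204)t=-3456t$.
- A vector of norm $4$ in $K$ has $w\ge20$, and contributes $t-7w<0$.
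- For a root $k\in K$, the three vectors $k$, $k+r$ and $k-r$ together contribute
$$(204t-966w)+2(65w-13t)=8010-836\,w(k).$$
This is negative because $w(k)\ge10$. For each of the $40$ roots of $D_5$ we have $w(k)=12$, and the contribution is $-2022$.

Adding everything, (3) gives
$$0\le(14400-3456)\cdot45-40\cdot2022-450n=411600-450n .$$
For $n=937$ the right side is $-10050$. This contradiction proves Theorem A. ∎

### 2.4. Proof of Corollary B

Let $X$ be a set of unit vectors in $\mathbb R^{46}$ whose distinct members have inner products $\alpha$ or $\beta$, where $\beta<\alpha<1$.

Musin [Mu] proved that such a set in $\mathbb R^d$ has at most $d(d+1)/2$ points if $\alpha+\beta\ge0$. In that case $|X|\le1081$.

If $\alpha+\beta<0$, append the coordinate $\sqrt{-(\alpha+\beta)/2}$ to every vector. The new vectors have equal norms and inner products $\pm(\alpha-\beta)/2$. They span $|X|$ distinct equiangular lines in $\mathbb R^{47}$, so $|X|\le936$.

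Finally, the edge midpoints of a regular simplex form a spherical two-distance set with $\binom{47}2=1081$ points. ∎

## 3. Proof of Theorem C(1)

Write $\mathbb F_{25}=\mathbb F_5(\omega)$ with $\omega^2+\omega+1=0$. The field norm $\operatorname{Nm}(a+b\omega)=a^2-ab+b^2$ has kernel $\{\pm1,\pm\omega,\pm\omega^2\}$. Define $f:\mathbb F_{25}\to\{0,\pm1\}$ by
$$f(1)=f(2)=f(1+2\omega)=1,\qquad f(2+3\omega)=-1,$$
and $f=0$ elsewhere. For $j=0,1,2$, let $W_j$ be the $25\times25$ matrix with $(x,y)$ entry $f(\omega^j(x-y))$. Every row of $W_j$ sums to $2$.

The four points of the support of $f$ have field norms $1,4,3,2$. Hence the supports of the six matrices $W_j,W_j^{\mathsf T}$ partition the off-diagonal positions.

For $y\ne y'$, the $(y,y')$ entry of $\sum_jW_j^{\mathsf T}W_j$ is the sum of $f(p)f(p')$ over the unordered pairs $\{p,p'\}$ with $\operatorname{Nm}(p-p')=\operatorname{Nm}(y-y')$.

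- The three pairs with product $+1$ have differences $1,\ 2\omega,\ -1+2\omega$, of field norms $1,4,2$.
- The three pairs with product $-1$ have differences $1+\omega,\ 3\omega,\ 1+3\omega$, of field norms $1,4,2$.

These cancel, so $\sum_jW_j^{\mathsf T}W_j=12I$.

Let $h_0,h_1,h_2$ be the column vectors $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$. Define
$$C=I_{25}\otimes\mathbf 1_4,\qquad G=\sum_jW_j\otimes h_j,\qquad R=CC^{\mathsf T}+CG^{\mathsf T}+GC^{\mathsf T}.$$
By the partition property, $R$ is a symmetric $\pm1$ matrix with unit diagonal. So $S=R-I$ is a Seidel matrix of order $100$.

We have $C^{\mathsf T}C=4I$, $G^{\mathsf T}G=48I$ and $C^{\mathsf T}G=0$. Hence $RC=4C+4G$ and $RG=48C$. For $\alpha\in\{4,-3\}$, the columns of $\alpha C+G$ therefore span a $25$-dimensional eigenspace of $R$ with eigenvalue $4\alpha$. The kernel of $R$ is $\ker C^{\mathsf T}\cap\ker G^{\mathsf T}$. So $S$ has the stated spectrum.

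Suppose that $z\in\{\pm1\}^{100}$ is an eigenvector.

If $z=(\alpha C+G)v$, then $k=C^{\mathsf T}z=4\alpha v$ is an integer vector. The number $100=|z|^2=(4\alpha^2+48)|v|^2$ then equals $7|k|^2/16$ or $7|k|^2/12$. This is impossible, since $7$ divides neither $1600$ nor $1200$.

If $Rz=0$, then $C^{\mathsf T}z=0$, so each of the $25$ blocks $z_x\in\{\pm1\}^4$ equals some $\pm h_j$. Then
$$0=(G\mathbf 1,z)=\sum_x2\,(h_0+h_1+h_2,\,z_x)$$
is a sum of $25$ terms $\pm8$, which is also impossible. ∎

## 4. Proof of Theorem C(2) and C(3)

An instance of *Exact Cover by 3-Sets* consists of a set $X$ of size $3q$, with $q\ge1$, and a family $\mathcal A$ of 3-subsets of $X$. The question is whether some subfamily partitions $X$. This problem is NP-complete [GJ].

**Proposition 4.** Let $m\ge10q+2|\mathcal A|+38$ be a power of $2$. In time polynomial in $m$, one can construct a Seidel matrix with spectrum (1) that has a $\pm1$ eigenvector if and only if $(X,\mathcal A)$ has an exact cover.

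Part (3) follows, since a $\pm1$ eigenvector can be checked in polynomial time. Part (2) follows by taking $q=1$ with $\mathcal A=\{X\}$ and with $\mathcal A=\varnothing$.

*Proof.* Let $(X',\mathcal A')$ be the disjoint union of two copies of $(X,\mathcal A)$. Take a set $\Omega\supset X'$ of $3m$ points, partitioned into $m$ triples called *cells*, such that each copy of $X$ is a union of cells. The cells outside $X'$ are:

- one cell $B_0$;
- one cell $B_A$ for each $A\in\mathcal A'$;
- $8q$ *guard* cells;
- at least $37$ *spare* cells.

**Step 1: pieces.** We choose symmetric $\{0,\pm1\}$ matrices, called *pieces*, each indexed by a subset of $\Omega$. They will have no zero rows, diagonal entries in $\{0,1\}$, and eigenvalues in $\{0,\pm3\}$. Every position $(x,y)\in\Omega^2$, including the diagonal positions, will be nonzero in exactly one piece.

Let $H_0=(h_0\ h_1\ h_2)$, with $h_j$ as in Section 3, and put
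$$Y=\begin{pmatrix}H_0&H_0\\H_0&-H_0\end{pmatrix},\qquad D=I_2\otimes(J_4-I_4),\qquad W=\begin{pmatrix}I_6&Y^{\mathsf T}\\Y&D\end{pmatrix},$$
where $J$ denotes an all-ones matrix. We have $Y^{\mathsf T}Y=8I$, $DY=-Y$ and $YY^{\mathsf T}+D^2=9I$. Hence $W^2=9I$. The pieces are:

(a) $J_3$ on each cell outside $X'$.

(b) The adjacency matrix of $K_{3,3}$ between $B_0$ and each other cell, and between $A$ and $B_A$ for each $A\in\mathcal A'$.

(c) $q$ copies of $W$. Their sets of first six indices partition $X'$. Their remaining $8q$ indices consist of one point from each guard cell.

(d) Adjacency matrices of stars $K_{1,9}$ that decompose the graph $\Gamma$ of pairs not yet used.

We must show that the decomposition in (d) exists. Each piece $P$ of type (a), (b) or (c) satisfies $\operatorname{tr}P^2=9\operatorname{rank}P$ and $\operatorname{rank}P\equiv\frac13\operatorname{tr}P\pmod2$. Their traces sum to $3m$. So the number of edges of $\Gamma$, which is $\frac92(m^2-\sum\operatorname{rank}P)$, is divisible by $9$.

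It suffices to orient $\Gamma$ so that all out-degrees are divisible by $9$. Let $Z$ consist of one point from each of $37$ spare cells. Then $Z$ is a clique of $\Gamma$, the points of $B_0$ are isolated, and every other point has at least $36$ neighbours in $Z$. Orient the edges that miss $Z$ arbitrarily. Then orient the edges with one end in $Z$ so that all out-degrees outside $Z$ are divisible by $9$.

It remains to find a tournament on $Z$ whose out-degrees have prescribed residues modulo $9$. These residues sum to $\binom{37}2=666$ modulo $9$. Choose representatives in $[10,18]$, and add $9$ to some of them so that their sum is exactly $666$. Any $k$ of the resulting numbers sum to at least
$$\max\{10k,\ 666-27(37-k)\}\ge\binom k2 .$$
By Landau's theorem [La], these conditions guarantee a tournament with those out-degrees. Finding it is a problem of bounded size.

**Step 2: the matrix.** For each piece $P$ and each index $x$ of $P$, we choose $h_{x,P}\in\{\pm1\}^M$. For fixed $x$, these vectors will be pairwise orthogonal.

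Let $H$ be a Hadamard matrix of order $3m$, obtained from one of order $12$ by repeated doubling. Stack $H$ on top of the $3m$ matrices obtained from $H$ by negating a single column. The result is an $M\times3m$ matrix $\widehat H$ with orthogonal columns. Comparing two rows that differ in just one position shows:
$$\text{if }\widehat Hc\in\{\pm1\}^M,\text{ then }c\text{ is an integer vector.}\tag{5}$$
Each point lies in at most $3m$ pieces. For $x\notin B_0$, let the $h_{x,P}$ be distinct columns of $\widehat H$.

The three points of $B_0$ lie in the same $m$ pieces. Take a Hadamard matrix of order $m$, repeat each row $3(3m+1)$ times, and label its columns $g_P$ by these pieces. Put $h_{x,P}=g_P$ for $x\in B_0$.

Let $\Phi$ be the matrix with columns $e_x\otimes h_{x,P}\in\mathbb R^\Omega\otimes\mathbb R^M$, and put
$$R=\Phi\Big(\bigoplus_PP\Big)\Phi^{\mathsf T}.$$
The $(x,y)$ block of $R$ is $P_{xy}h_{x,P}h_{y,P}^{\mathsf T}$, where $P$ is the unique piece with $P_{xy}\ne0$. So $S=R-I$ is a Seidel matrix of order $n=3mM$.

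Since $\Phi^{\mathsf T}\Phi=MI$, the eigenvalues of $R$ lie in $\{0,\pm3M\}$. The equations $\operatorname{tr}R=n$ and $\operatorname{tr}R^2=n^2$ give the multiplicities in (1).

**Step 3: the kernel of $R$ contains no $\pm1$ vector.** Suppose that $z=(z_x)_{x\in\Omega}$ is one. Split $c=\Phi^{\mathsf T}z$ into parts $c_P$, one for each piece. Then $Pc_P=0$ for all $P$.

For each piece containing $B_0$, this implies $\big(\sum_{x\in B_0}z_x,\ g_P\big)=0$. The span of the $g_P$ contains the indicator vector of a set of $3(3m+1)$ repeated rows. So some $9(3m+1)$ entries of $z$ sum to zero. This is impossible, because that number is odd.

**Step 4: the other two eigenspaces.** Suppose that $z$ is a $\pm1$ vector with $Rz=\pm3Mz$. Then $z=\Phi c$ with $Pc_P=\pm3c_P$ for every $P$. For each $x$ we have
$$z_x=\sum_Pc_{x,P}h_{x,P},\qquad \sum_Pc_{x,P}^2=1 .$$

We claim that all coefficients are integers. For $x\notin B_0$ this follows from (5). For $x\in B_0$ and $P$ of type (b), the coefficient equals, up to sign, a coefficient on the other side of $K_{3,3}$. The one remaining coefficient at $x$ then has square $0$ or $1$. This proves the claim.

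Consequently each point has exactly one nonzero coefficient, and it is $\pm1$. In other words, **the supports of the vectors $c_P$ partition $\Omega$.** We examine each type of piece.

- For types (a) and (b), the support is empty or the whole index set.
- For a star, the central coefficient is $\pm3$ times each leaf coefficient. So $c_P=0$.
- Each guard cell has a point lying in no copy of $W$. That point is covered by a piece of type (a) or (b), which covers the whole cell. So if $P$ is a copy of $W$, then $c_P$ vanishes on its last eight indices. As $Y$ is injective, the eigenvalue equation forces $c_P=0$.

Thus $X'$ is partitioned by members of $\mathcal A'$ and by cells joined to $B_0$. At most one such cell occurs, since $B_0$ is covered only once. Hence at least one of the two copies of $X$ has an exact cover.

Conversely, suppose that an exact cover exists, and use it in both copies. Put $c_P=\mathbf 1$ on the piece joining $A$ to $B_A$ for each chosen set $A$. Put $c_P=\mathbf 1$ on the piece $J_3$ of every cell not yet covered, and $c_P=0$ otherwise. Then $\Phi c$ is a $\pm1$ eigenvector of $R$ with eigenvalue $3M$. ∎

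## 5. The boundary case of Greaves's criterion

**Proposition 5.** Let $S$ be a Seidel matrix of even order $n$ with exactly three distinct eigenvalues $\lambda,\mu,\nu$, and suppose that $|n-1+\lambda\mu|=8$. Then the $\nu$-eigenspace contains a $\pm1$ vector if and only if it contains a vector whose entries are all odd integers.

*Proof.* For a suitable sign, $\pm(S-\lambda I)(S-\mu I)$ is positive semidefinite with diagonal $8$, and its column space is the $\nu$-eigenspace. By [G, Corollary 2.8], all its entries are divisible by $4$. It is therefore four times the Gram matrix of vectors $\rho_1,\dots,\rho_n$ of norm $2$ with integer inner products. The $\nu$-eigenspace consists of the vectors $((y,\rho_i))_i$, with $y$ in the span of the $\rho_i$.

The vectors $y$ for which every $(y,\rho_i)$ is odd form a coset of a lattice, if there are any. Choose a shortest one. If $|(y,\rho_i)|\ge3$ for some $i$, then one of $y\pm2\rho_i$ is a shorter vector in the same coset. So every $(y,\rho_i)$ equals $\pm1$. The converse is trivial. ∎

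The parity condition cannot be dropped. The matrix of order $10$ in [G, Section 3] has $n-1+\lambda\mu=8$ and no $\pm1$ eigenvector.
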